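\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\newcommand{\tr}{{\rm tr}}
\newcommand{\ah}{\hat\alpha_s}
\begin{document}
\title{\bf $b\to c$ induced $\bar B^*\to V\ell\bar\nu_\ell$ decays\\ without quark-model form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we show that the ten helicity amplitudes of $\bar B^*\to V\ell^-\bar\nu_\ell$ decay ($V=D^*,D_s^*,J/\psi$) are fixed by the four amplitudes of $\bar B\to V\ell^-\bar\nu_\ell$ decay. For a static $b$ quark the relation holds to all orders in $1/m_c$, and we obtain its ${\cal O}(\alpha_s)$ and ${\cal O}(1/m_b)$ corrections in closed form. Measured and lattice form factors can then replace the models used so far. For light leptons $\ell'$ we find $\Gamma(\bar B^*\to D^*\ell'\bar\nu)/\Gamma(\bar B\to D^*\ell'\bar\nu)=1.03\pm0.05$, and for the $\tau$ mode $R^*_{D^*}=0.266\pm0.007$ and $F_L^{*D^*}=0.302\pm0.012$. The errors include an estimate of the neglected orders. At equal total widths, the light-lepton branching fractions are $20$--$25\%$ below the light-front predictions of Chang {\it et al.}, and the values $R^*_{D^*}=0.20$--$0.22$ of other approaches are strongly disfavored. With lattice input and a less precise treatment of the $1/m_b$ term, we obtain $R^*_{J/\psi}=0.289\pm0.015$.
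\end{abstract}

\section{Introduction}
The semileptonic $b\to c$ decays of pseudoscalar $B$ mesons are by now precision tests of the Standard Model (SM). The $\bar B\to D^*\ell\bar\nu_\ell$ distributions have been measured in detail~\cite{HFLAV}, and lattice QCD gives the $B_c\to J/\psi$ form factors over the whole physical range~\cite{HPQCD20,HPQCD25}. The measured ratios $R_{D^{(*)}}$ lie above their SM values~\cite{HFLAV}, which has drawn attention to other decays induced by the same transition.

The vector mesons $B^*_{u,d,s,c}$ offer such decays. Their weak modes are rare because $B^*\to B\gamma$ dominates the width, and none has been seen. Interest in them has grown with the observation of the $B_c^*$ by ATLAS, $64.5$~MeV above the $B_c$~\cite{ATLAS}.

Chang, Wang, Zhu and Li~\cite{Chang} derived the helicity amplitudes and observables of $\bar B^*\to V\ell\bar\nu_\ell$ and computed the ten form factors in the light-front quark model (LFQM). Other calculations use the Bethe--Salpeter (BS) method~\cite{BS}, a quark-level approach based on heavy quark symmetry (HQS)~\cite{Dai}, variants of the LFQM~\cite{CLF24,Chang26} and hard-wall AdS/QCD~\cite{AdS}. The results disagree. For instance, the $\tau$ to light-lepton ratio $R^*_{D^*}$ is $0.269\pm0.003$, $0.217$ and $0.202$ in Refs.~\cite{Chang}, \cite{BS} and \cite{Dai}, respectively, and the quoted error reflects only the parameters of one model.

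In this paper, we express the $\bar B^*\to V$ amplitudes through the $\bar B\to V$ ones. The underlying idea, that the spin symmetry of the decaying quark is useful even if the daughter quark is not heavy, is due to Isgur and Wise~\cite{IW}, and it has been used to relate $B^*$ to $B$ form factors in dispersive bounds~\cite{BoydSavage}. Fixed-order heavy quark expansions of the $\bar B^*\to D^*$ form factors are also known~\cite{FN,BGL,CLN} and enter global fits through unitarity constraints~\cite{BJvD}. What we add is a closed amplitude relation in which every pure $1/m_c^n$ correction cancels and the leading symmetry-breaking terms are explicit. To our knowledge, it gives the first predictions for these decays that rest on measured or lattice form factors.

Section 2 derives the relation and the observables. Section 3 contains the numerical results, and section 4 a summary.

\section{Theoretical framework and results}
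\subsection{Effective Lagrangian and amplitude}
The decays are governed by
\begin{equation}
{\cal L}_{\rm eff}=-\frac{G_F}{\sqrt2}V_{cb}\,J^\mu\,\bar\ell\gamma_\mu(1-\gamma_5)\nu_\ell+{\rm h.c.},\qquad J^\mu=\bar c\gamma^\mu(1-\gamma_5)b .
\end{equation}
For a parent $H=\bar B$ or $\bar B^*$ of mass $M$ and a daughter $V$ of mass $m$, we use the dimensionless amplitudes
\begin{equation}
h_{\lambda_W\lambda_H\lambda_V}=\bar\epsilon^*_\mu(\lambda_W)\,\langle V(\lambda_V)|J^\mu|H(\lambda_H)\rangle/\sqrt{Mm}\,.
\end{equation}
They vanish unless $\lambda_V=\lambda_H+\lambda_W$, where the time-like polarization $\lambda_W=t$ counts as zero. For $H=\bar B^*$ they are the amplitudes of Ref.~\cite{Chang} divided by $\sqrt{Mm}$.

\subsection{Kinematics}
The parent is at rest, and $V$ has four-velocity $v'=(\cosh y,0,0,\sinh y)$. We define
\begin{gather}
w=\cosh y,\qquad S=\sinh y,\qquad \vartheta=\tanh(y/2),\qquad r=m/M,\nonumber\\
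n_\pm=1-re^{\pm y},\qquad \hat q^2=q^2/M^2=n_+n_-,\qquad e^{\zeta}=\sqrt{n_-/n_+}\,,
\end{gather}
where $\zeta$ is the rapidity of the virtual $W$. Its polarization vectors are~\cite{KS}
\begin{gather}
\bar\epsilon(t)=(\cosh\zeta,0,0,-\sinh\zeta),\qquad \bar\epsilon(0)=(\sinh\zeta,0,0,-\cosh\zeta),\nonumber\\
\bar\epsilon(\pm)=(0,\pm1,-i,0)/\sqrt2\,,
\end{gather}
so that $[\bar\epsilon(t)\mp\bar\epsilon(0)]\cdot J=e^{\mp\zeta}(J^0\mp J^3)$. For the $\bar B^*$ we take $\vec\epsilon\,(0)=(0,0,1)$ and $\vec\epsilon\,(\pm)=(\mp1,-i,0)/\sqrt2$.

We write the four $\bar B\to V$ amplitudes, labeled by $\lambda_W$ alone, as
\begin{equation}\label{eq:ab}
h_\pm=a_\pm,\qquad h_0\mp h_t=e^{\mp\zeta}b_\pm .
\end{equation}
In terms of the usual form factors (conventions of Ref.~\cite{BLPR}),
\begin{equation}\label{eq:abFF}
a_\pm=(w+1)h_{A_1}\mp Sh_V,\qquad b_\pm=e^{\mp y}\big[(w+1)h_{A_1}\pm Sh_{A_3}\big]\pm Sh_{A_2}.
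\end{equation}
These are matrix elements of fixed components of $J^\mu$ and do not involve $\zeta$. We compare $\bar B^*$ with $\bar B$ at equal $w$, so each decay keeps its own physical masses in $\zeta$ and in the phase space.

\subsection{Hadronic helicity amplitudes}
We first treat a static $b$ quark, and then add the corrections of order $\varepsilon_b$ and $\ah$, where $\varepsilon_Q=\bar\Lambda/2m_Q$ and $\ah=\alpha_s/\pi$.

\paragraph{Static $b$ quark.}
The $b$ field reduces to a two-component field $\psi$, and $J^\mu\propto c_L^\dagger\bar\sigma^\mu\psi$ with $\bar\sigma^\mu=(1,-\vec\sigma)$. The static Lagrangian $\psi^\dagger iD_0\psi$ contains no spin matrix. The $\bar B$ and $\bar B^*$ therefore differ only in the $2\times2$ matrix $E$ that couples the $b$ spin to the spin of the spectator system. It is $E=1$ for $\bar B$ and, with a choice of phase, $E=-\vec\epsilon\cdot\vec\sigma$ for $\bar B^*$:
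\begin{equation}
E_0=-\sigma_3,\qquad E_\pm=\pm\sqrt2\,\sigma_\pm,\qquad \sigma_\pm=(\sigma_1\pm i\sigma_2)/2 .
\end{equation}
The $b$ spin passes unchanged to the current, so
\begin{equation}\label{eq:trace}
h_{\lambda_W\lambda_H\lambda_V}=\tr\big[Y_{\lambda_V}\Sigma_{\lambda_W}E_{\lambda_H}\big].
\end{equation}
Here $Y_{\lambda_V}$ is the amplitude for $c_L^\dagger$ to turn the spectator system into $V$. It is the same for $\bar B$ and $\bar B^*$, and it contains the full dependence on $m_c$. The matrices $\Sigma=\bar\epsilon^*_\mu\bar\sigma^\mu$ are
\begin{equation}
\Sigma_t=e^{-\zeta\sigma_3},\qquad \Sigma_0=-\sigma_3e^{-\zeta\sigma_3},\qquad \Sigma_\pm=\pm\sqrt2\,\sigma_\pm .
\end{equation}
Conservation of $J_z$ makes $Y_0$ diagonal and $Y_\pm\propto\sigma_\mp$, which leaves four functions. Setting $E=1$ and comparing with Eq.~\eqref{eq:ab} fixes all of them:
\begin{equation}
Y_\pm=\pm\frac{a_\pm}{\sqrt2}\,\sigma_\mp,\qquad Y_0=\frac12\,{\rm diag}(-b_+,\,b_-).
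\end{equation}
Inserting $E_0$ and $E_\pm$ in Eq.~\eqref{eq:trace} now gives
\begin{align}
h_{\pm0\pm}&=\pm a_\pm, & h_{t\pm\pm}&=\mp h_{0\pm\pm}=e^{\mp\zeta}a_\pm,\nonumber\\
h_{\pm\mp0}&=\pm b_\pm, & h_{t00}\mp h_{000}&=e^{\mp\zeta}b_\pm .\label{eq:static}
\end{align}
No expansion in $1/m_c$ has been made. Only the helicity of $V$ was used, so Eq.~\eqref{eq:static} holds equally for excited and multi-hadron final states.

\paragraph{Order $1/m_b$.}
We need this term at leading order in $1/m_c$, where the heavy quark effective theory (HQET) gives~\cite{Luke,FN,BLPR}
\begin{equation}
\frac{\langle V|J^\mu|H\rangle}{\sqrt{Mm}}=-\xi(w)\,{\rm Tr}\big[\bar H_{v'}\gamma^\mu(1-\gamma_5){\cal H}\big].
\end{equation}
Here $\xi$ is the Isgur--Wise function, $\bar H_{v'}$ is the usual spin matrix of $V$, and, with $P_\pm=(1\pm\gamma^0)/2$,
\begin{align}
{\cal H}_{B}&=-P_+\gamma_5(1+\varepsilon_bL_1)-\varepsilon_bP_-\gamma_5L_4,\nonumber\\
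{\cal H}_{B^*}&=P_+\big[\slashed\epsilon(1+\varepsilon_bL_2)+\varepsilon_b\,\epsilon\cdot v'L_3\big]+\varepsilon_bP_-\big[\slashed\epsilon L_5+\epsilon\cdot v'L_6\big].
\end{align}
The $L_i$ depend on three subleading functions $\hat\chi_2$, $\hat\chi_3$ and $\eta$:
\begin{gather}
L_1=-4(w-1)\hat\chi_2+12\hat\chi_3,\qquad L_2=-4\hat\chi_3,\qquad L_3=4\hat\chi_2,\nonumber\\
L_4=2\eta-1,\qquad L_5=-1,\qquad L_6=-2(1+\eta)/(w+1).
\end{gather}
The kinetic correction conserves spin and is absorbed in $\xi$.

Since $\slashed v'\bar H_{v'}=-\bar H_{v'}$, the matrix ${\cal H}$ acts only on antiparticle spinors of velocity $v'$. In the Dirac representation these are $\nu\propto(\vartheta\sigma_3\varphi,\varphi)$, for which
\begin{equation}
\gamma_5\nu\propto(\varphi,\,\vartheta\sigma_3\varphi),\qquad \slashed\epsilon\,\nu\propto(-\vec\epsilon\cdot\vec\sigma\,\varphi,\;\vartheta\,\vec\epsilon\cdot\vec\sigma\,\sigma_3\varphi),\qquad \epsilon\cdot v'=-S\epsilon^3 .
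\end{equation}
The current selects the left-handed part of ${\cal H}\nu$, which is its upper minus its lower component. This reproduces Eq.~\eqref{eq:trace} with $E$ multiplied on the left by a diagonal matrix. Its entries are $\phi_\pm$ for $\bar B$, $\psi_\pm$ for longitudinal $\bar B^*$ and $\omega_\pm$ for transverse $\bar B^*$:
\begin{align}
\phi_\pm&=1+\varepsilon_b\big[L_1\mp\vartheta L_4\big],\qquad\qquad \omega_\pm=1+\varepsilon_b\big[L_2\mp\vartheta L_5\big],\nonumber\\
\psi_\pm&=1+\varepsilon_b\big[L_2+(w-1)L_3\pm\vartheta\big(L_5-(w+1)L_6\big)\big].
\end{align}
The matrix $\Sigma_\pm$ picks the entry $\mp$, and $\Sigma_t\mp\Sigma_0$ picks the entry $\pm$. Thus $a_\pm\propto\phi_\mp$ and $b_\pm\propto\phi_\pm$, and the four relations in Eq.~\eqref{eq:static} acquire, in the order written, the factors
\begin{equation}\label{eq:mb}
\psi_\mp/\phi_\mp,\qquad \omega_\pm/\phi_\mp,\qquad \omega_\mp/\phi_\pm,\qquad \psi_\pm/\phi_\pm .
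\end{equation}

\paragraph{Order $\alpha_s$.}
One-loop matching~\cite{Neubert,BLPR} replaces $\gamma^\mu(1-\gamma_5)$ by
\begin{equation}
\gamma^\mu(1-\gamma_5)+\ah\big(C_{V_1}\gamma^\mu+C_{V_2}v^\mu+C_{V_3}v'^\mu\big)-\ah\big(C_{A_1}\gamma^\mu+C_{A_2}v^\mu+C_{A_3}v'^\mu\big)\gamma_5,
\end{equation}
where $v=(1,\vec0)$. The common factor $1+\ah C_{A_1}$, which carries the scale dependence, cancels between $\bar B^*$ and $\bar B$. The remaining coefficients are $C_{V_1}-C_{A_1}=4y/(3S)$ and
\begin{equation}\label{eq:C}
C_{V_2,A_2}=-\frac23\int_0^1\! du\,\frac{2z\bar u-zu\bar u\mp u^2}{D},\qquad
C_{V_3,A_3}=\mp\frac23\int_0^1\! du\,\frac{2zu-zu\bar u\mp z^2\bar u^2}{D},
\end{equation}
with $z=m_c/m_b$, $\bar u=1-u$ and $D=u^2+z^2\bar u^2+2zwu\bar u$. Between a $b$ spinor at rest and a $c$ spinor of rapidity $y$, the current becomes a $2\times2$ spin matrix $j^\mu$ with
\begin{align}
j^0\mp j^3&=2e^{\mp y/2}\big[1+\ah f_\pm\pm(1+\ah g_\pm)\sigma_3\big],\nonumber\\
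\bar\epsilon^*(\pm)\cdot j&=2e^{\mp y/2}(1+\ah d_\pm)\Sigma_\pm ,
\end{align}
where
\begin{align}
f_\pm&=\frac{4y}{3S}+\frac{1+e^{\pm y}}2C_{V_2}+\frac{1+e^{\mp y}}2C_{V_3},\nonumber\\
g_\pm&=\frac{e^{\pm y}-1}2C_{A_2}+\frac{1-e^{\mp y}}2C_{A_3},\qquad d_\pm=-\frac{2y}{3S}\,(e^{\pm y}-1).
\end{align}
At leading power the amplitudes are $\frac12\xi\cosh(y/2)\,\tr[E_{\lambda_V}^\dagger\,\bar\epsilon^*\!\cdot j\,E_{\lambda_H}]$. With $\xi_\pm=2\xi\cosh(y/2)e^{\mp y/2}$, the traces give
\begin{gather}
a_\pm=\pm h_{\pm0\pm}=\pm h_{\pm\mp0}=\xi_\pm(1+\ah d_\pm),\nonumber\\
b_\pm=\xi_\pm(1+\ah g_\pm),\qquad h_{t00}\mp h_{000}=e^{\mp\zeta}\xi_\pm(1+\ah f_\pm),\nonumber\\
h_{t\pm\pm}\mp h_{0\pm\pm}=e^{\mp\zeta}\xi_\pm\big[2+\ah(f_\pm+g_\pm)\big],\qquad
h_{t\pm\pm}\pm h_{0\pm\pm}=e^{\pm\zeta}\xi_\mp\,\ah(f_\mp-g_\mp).\label{eq:as}
\end{gather}

\paragraph{The full relation.}
Combining Eqs.~\eqref{eq:static}, \eqref{eq:mb} and \eqref{eq:as}, we arrive at our main result,
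\begin{equation}\label{eq:main}
\boxed{\;\begin{aligned}
h_{\pm0\pm}&=\pm K_1^\pm a_\pm, &\qquad h_{t\pm\pm}\mp h_{0\pm\pm}&=2K_2^\pm e^{\mp\zeta}a_\pm,\\
h_{\pm\mp0}&=\pm K_3^\pm b_\pm, & h_{t00}\mp h_{000}&=K_4^\pm e^{\mp\zeta}b_\pm,\\
&& h_{t\pm\pm}\pm h_{0\pm\pm}&=2K_5^\pm e^{\pm\zeta}a_\mp,
\end{aligned}\;}
\end{equation}
in which $a_\pm$ and $b_\pm$ are the full QCD amplitudes of Eq.~\eqref{eq:abFF}, and
\begin{align}
K_1^\pm&=1+\varepsilon_b\big[\delta_L\mp4\eta\vartheta\big],\nonumber\\
K_2^\pm&=1+\varepsilon_b\big[\delta_T\pm2(1-\eta)\vartheta\big]+\ah\big[\tfrac12(f_\pm+g_\pm)-d_\pm\big],\nonumber\\
K_3^\pm&=1+\varepsilon_b\big[\delta_T\mp2(1-\eta)\vartheta\big]+\ah(d_\pm-g_\pm),\nonumber\\
K_4^\pm&=1+\varepsilon_b\big[\delta_L\pm4\eta\vartheta\big]+\ah(f_\pm-g_\pm),\qquad K_5^\pm=\tfrac12\ah(f_\mp-g_\mp),\label{eq:K}\\
\delta_T&=4(w-1)\hat\chi_2-16\hat\chi_3,\qquad \delta_L=8(w-1)\hat\chi_2-16\hat\chi_3 .\nonumber
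\end{align}
To find its accuracy, expand both sides of Eq.~\eqref{eq:main} in $\varepsilon_c^n\varepsilon_b^k\ah^l$. The terms with $k=l=0$ agree for every $n$ by Eq.~\eqref{eq:static}. The terms $(n,k,l)=(0,1,0)$ and $(0,0,1)$ agree by Eqs.~\eqref{eq:mb} and \eqref{eq:as}. The remainder is therefore
\begin{equation}\label{eq:rem}
{\cal O}\big(\varepsilon_b\varepsilon_c,\ \ah\varepsilon_c,\ \ah\varepsilon_b,\ \varepsilon_b^2,\ \ah^2\big).
\end{equation}
In particular, the $\varepsilon_c^2$ term, which lowers $h_{A_1}(1)$ by about $6\%$~\cite{BJvD}, has dropped out.

There are two checks. At $w=1$ the $\varepsilon_b$ terms vanish because $\hat\chi_3(1)=0$, as Luke's theorem~\cite{Luke} requires. For $z\to0$, Eq.~\eqref{eq:C} gives $C_{V_2,A_2}\to\pm\frac23-4y/(3S)$ and $C_{V_3,A_3}\to0$. The $y/S$ terms, which come from gluons at the charm scale and so must respect $b$ spin symmetry, then cancel in every $K_i^\pm$.

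\paragraph{The $\bar B_c^*$ meson.}
Equation~\eqref{eq:static} applies unchanged, but the spectator is heavy and the $1/m_b$ term is larger. We treat it at leading order in the nonrelativistic expansion~\cite{JLMS}, where the wave functions are independent of spin, and keep the same matching coefficients. The left-handed field is $b_L\propto(1-\vec\sigma\cdot\vec k/2m_b)\psi$. In the overlap $\int d^3k\,\varphi_{B_c}(\vec k)\varphi_{J/\psi}(\vec k+m_cy\,\hat z)$, axial symmetry replaces the $b$ momentum $\vec k$ by its mean value, which we write as $-\kappa m_cy\,\hat z$. To first order in $y$ this multiplies every $E$ by $1+\kappa(m_c/m_b)\vartheta\sigma_3$. Hence Eq.~\eqref{eq:K} holds with
\begin{equation}\label{eq:Bc}
\varepsilon_b\to\kappa\,m_c/m_b,\qquad \eta=\hat\chi_2=\hat\chi_3=0 .
\end{equation}
Equal wave functions give $\kappa=1/2$, and Gaussians of widths $\beta$ give $\kappa=\beta_{B_c}^2/(\beta_{B_c}^2+\beta_{J/\psi}^2)$.

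\subsection{Helicity amplitudes and observables}
With $x=m_\ell^2/q^2$, the standard leptonic tensor~\cite{KS,Chang} gives
\begin{equation}
\Gamma=\frac{G_F^2|V_{cb}|^2M^2m^3}{48\pi^3}N_\ell,\qquad N_\ell=\Big\langle U+\frac x2U+\frac{3x}2T\Big\rangle_\ell,\qquad
\langle F\rangle_\ell\equiv\int dw\,S(1-x)^2F,
\end{equation}
where the integral covers the physical range. The functions $U$ and $T$ are $\hat q^2$ times the spin-averaged sums of $h^2$ with $\lambda_W=0,\pm$ and $\lambda_W=t$, respectively. For $\bar B$ decay,
\begin{equation}
U=\hat q^2(a_+^2+a_-^2)+\tfrac14(n_-b_-+n_+b_+)^2,\qquad T=\tfrac14(n_-b_--n_+b_+)^2 .
\end{equation}
For $\bar B^*$ decay, put $X_\pm=K_2^\pm n_\pm a_\pm$, $Z_\pm=K_5^\pm n_\mp a_\mp$ and $W_\pm=K_4^\pm n_\pm b_\pm$. Then Eq.~\eqref{eq:main} gives
\begin{align}
3U&=\sum_\pm\Big[\hat q^2(K_1^\pm a_\pm)^2+\hat q^2(K_3^\pm b_\pm)^2+(X_\pm-Z_\pm)^2\Big]+\tfrac14(W_--W_+)^2,\label{eq:U}\\
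3T&=\sum_\pm(X_\pm+Z_\pm)^2+\tfrac14(W_-+W_+)^2 .
\end{align}
The longitudinal parts $U_L$, $T_L$ and $N^L_\ell$ follow by keeping only the terms with $b_\pm$. The angular asymmetry also needs
\begin{align}
3P&=\hat q^2\big[(K_1^+a_+)^2+(K_3^+b_+)^2-(K_1^-a_-)^2-(K_3^-b_-)^2\big],\\
3Q&=X_-^2-Z_-^2-X_+^2+Z_+^2+\tfrac14(W_-^2-W_+^2).
\end{align}
The ratios, the longitudinal fraction, and the $\tau$ spin and forward-backward asymmetries of Ref.~\cite{Chang} are
\begin{equation}
R_V^{*(L)}=\frac{N^{(L)}_\tau}{N^{(L)}_{\ell'}},\quad F_L^{*V}=\frac{N^L_\tau}{N_\tau},\quad
A_\lambda^{*V}=\frac{2\langle U\rangle_\tau}{N_\tau}-1,\quad A_\theta^{*V}=\frac34\frac{\langle P+2xQ\rangle_\tau}{N_\tau},
\end{equation}
where $\ell'$ is massless. Below, $\Gamma^*$ and $\Gamma$ denote the light-lepton widths of $\bar B^*\to V$ and $\bar B\to V$, and $R_V$ is the usual ratio for $\bar B$ decay.

\section{Numerical results and discussions}
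We take the masses from Ref.~\cite{PDG}, except for $m_{B_c^*}=6.339$~GeV~\cite{ATLAS}. The measured $\bar B\to D^*\ell'\bar\nu$ distributions are represented by the form of Ref.~\cite{CLN},
\begin{gather}
h_{A_1}(w)/h_{A_1}(1)=1-8\rho^2\tilde z+(53\rho^2-15)\tilde z^2-(231\rho^2-91)\tilde z^3,\qquad \tilde z=\frac{\sqrt{w+1}-\sqrt2}{\sqrt{w+1}+\sqrt2},\nonumber\\
h_V/h_{A_1}=R_1-0.12(w-1)+0.05(w-1)^2,\nonumber\\
(h_{A_3}+rh_{A_2})/h_{A_1}=R_2+0.11(w-1)-0.06(w-1)^2,
\end{gather}
with the averages $\rho^2=1.121$, $R_1=1.269$ and $R_2=0.853$~\cite{HFLAV}. To allow for the rigidity of this form, we vary each independently by $\pm0.05$, which is about two to three times its experimental error. Light leptons do not determine $\hat h=h_{A_2}/h_{A_1}$. We use $\hat h=-0.45\pm0.20$, centered near its first-order HQET value. Following Ref.~\cite{BLPR}, we set $\alpha_s=0.26$, $z=0.28$, $\varepsilon_b=0.052$ and use the sum-rule values
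\begin{equation}
\eta=0.62\pm0.20,\qquad \hat\chi_2=-0.06\pm0.02,\qquad \hat\chi_3=\hat\chi_3'(w-1),\quad \hat\chi_3'=0.04\pm0.02 .
\end{equation}
For $w\le1.5$, we approximate Eq.~\eqref{eq:C} by $(C_{V_2},C_{V_3},C_{A_2},C_{A_3})=(-0.46,-0.20,-1.22,0.41)\,y/S$, which is good to about $4\%$.

\begin{table}[t]
\caption{Amplitudes and rate functions for $V=D^*$, normalized to $h_{A_1}(1)=1$.}\label{tab:D}
\begin{center}\small
\begin{tabular}{lcccc}
\hline\hline
$w$ & $1$ & $1.15$ & $1.30$ & $1.45$\\\hline
$a_+,\ a_-$ & $2$ & $1.225,\ 2.436$ & $0.933,\ 2.442$ & $0.742,\ 2.382$\\
$b_+,\ b_-$ & $2$ & $1.141,\ 2.499$ & $0.819,\ 2.504$ & $0.608,\ 2.430$\\
$K_1^+,\ K_1^-$ & $1$ & $0.957,\ 1.025$ & $0.936,\ 1.029$ & $0.919,\ 1.029$\\
$K_2^+,\ K_2^-$ & $1.028$ & $1.049,\ 0.992$ & $1.053,\ 0.975$ & $1.054,\ 0.960$\\
$K_3^+,\ K_3^-$ & $1$ & $0.973,\ 1.017$ & $0.959,\ 1.020$ & $0.947,\ 1.021$\\
$K_4^+,\ K_4^-$ & $1.056$ & $1.096,\ 1.004$ & $1.108,\ 0.980$ & $1.114,\ 0.962$\\
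$K_5^+,\ K_5^-$ & $0.028$ & $0.023,\ 0.036$ & $0.022,\ 0.039$ & $0.022,\ 0.043$\\\hline
$\bar B$: $U,\ T$ & $4.601,\ 0$ & $3.370,\ 0.601$ & $2.282,\ 0.905$ & $1.345,\ 1.031$\\
$\bar B^*$: $3U,\ 3T$ & $9.299,\ 5.182$ & $8.438,\ 5.298$ & $6.966,\ 5.126$ & $5.325,\ 4.805$\\
$\bar B^*$: $3U_L,\ 3T_L$ & $3.100,\ 1.727$ & $2.684,\ 1.436$ & $1.999,\ 1.207$ & $1.256,\ 1.023$\\
$\bar B^*$: $3P/S,\ 3Q/S$ & $-9.01,\ 9.93$ & $-4.87,\ 7.51$ & $-2.22,\ 5.79$ & $-0.52,\ 4.53$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The resulting functions are listed in Table~\ref{tab:D}. Those in its last four rows are smooth in $w$, so we integrate the cubic polynomials through the tabulated points. This gives
\begin{align}
\bar B:\quad&\langle U\rangle_{\ell'}=0.831,& \langle U,\,xU,\,xT\rangle_\tau&=(0.1538,\ 0.0661,\ 0.0128),\nonumber\\
\bar B^*:\quad&3\langle U\rangle_{\ell'}=2.517,& 3\langle U,\,xU,\,xT\rangle_\tau&=(0.4100,\ 0.1772,\ 0.1146),\nonumber\\
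&3\langle U_L\rangle_{\ell'}=0.712,& 3\langle U_L,\,xU_L,\,xT_L\rangle_\tau&=(0.1294,\ 0.0553,\ 0.0305),\nonumber\\
&&3\langle P,\,xQ\rangle_\tau&=(-0.1215,\ 0.0918).
\end{align}
As a check, the first line gives $R_{D^*}=0.248$ and a $\tau$ spin asymmetry of $0.493$, compared with $0.250(3)$ and $0.496(15)$ in the global fit of Ref.~\cite{BJvD}. Linearizing in the inputs, we find
\begin{align}
\Gamma^*/\Gamma=1.027\,\big[1&-0.07\,\delta\rho^2+0.20\,\delta R_1+0.22\,\delta R_2-0.02\,\delta\hat h\nonumber\\
&+0.025\,\delta\eta+0.15\,\delta\hat\chi_2-0.47\,\delta\hat\chi_3'\big],\label{eq:lin1}\\
R^*_{D^*}=0.266\,\big[1&+0.26\,\delta\rho^2-0.09\,\delta R_1+0.09\,\delta R_2+0.00\,\delta\hat h\nonumber\\
&-0.01\,\delta\eta-0.06\,\delta\hat\chi_2+0.21\,\delta\hat\chi_3'\big].\label{eq:lin2}
\end{align}
The input errors are thus $1.9\%$ and $1.5\%$, and the sum-rule parameters contribute only $1.1\%$ and $0.5\%$.

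The largest omitted terms in Eq.~\eqref{eq:rem} have sizes $\ah\varepsilon_c\approx0.015$ and $\varepsilon_b\varepsilon_c\approx0.01$. We estimate their effect by four independent $2\%$ variations: of all amplitudes together, of those with $\lambda_W=t$, of those with $\lambda_V=0$, and a linear tilt in $w$ that reaches $\pm2\%$ at the endpoints. Added in quadrature, they give $4.2\%$ for $\Gamma^*/\Gamma$ and $2.2\%$ for $R^*_{D^*}$. This is a power-counting estimate, not a bound. For comparison, the static relation~\eqref{eq:static} alone gives $1.064$ and $0.258$, so the entire first-order correction is $3$--$4\%$.

For $V=D_s^*$ we use the same $a_\pm$, $b_\pm$ and $K_i^\pm$ with the strange meson masses. To allow for SU(3) breaking, we double the input errors and assign $10\%$ to the normalization of the width.

For $V=J/\psi$ we use the central lattice form factors of Ref.~\cite{HPQCD20}, which give Table~\ref{tab:psi}. Quartic interpolation reproduces $\Gamma/|V_{cb}|^2=1.73\times10^{13}\,{\rm s}^{-1}$ and $R_{J/\psi}=0.257$, in agreement with that work and its update~\cite{HPQCD25}. The quark masses and Gaussian widths of Ref.~\cite{Chang} give $\kappa m_c/m_b\approx0.18$ in Eq.~\eqref{eq:Bc}, to which we assign an error of $0.06$. We enlarge the four variations to $5\%$ to cover relativistic corrections. We do not propagate the lattice errors into the ratios; in $R_{J/\psi}$ they amount to only $1.5\%$.

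\begin{table}[t]
\caption{Amplitudes for $\bar B_c\to J/\psi$ and rate functions for $\bar B_c^*\to J/\psi$.}\label{tab:psi}
\begin{center}\small
\begin{tabular}{lccccc}
\hline\hline
$w$ & $1$ & $1.0625$ & $1.125$ & $1.1875$ & $1.25$\\\hline
$a_+,\ a_-$ & $1.702$ & $1.033,\ 1.907$ & $0.757,\ 1.802$ & $0.581,\ 1.663$ & $0.463,\ 1.516$\\
$b_+,\ b_-$ & $1.702$ & $1.133,\ 1.806$ & $0.853,\ 1.680$ & $0.643,\ 1.531$ & $0.48,\ 1.381$\\
$3U,\ 3T$ & $4.549,\ 2.535$ & $3.608,\ 2.242$ & $2.744,\ 1.921$ & $2.007,\ 1.612$ & $1.407,\ 1.334$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The widths are normalized to $\Gamma(\bar B\to D^*\ell'\bar\nu)=21.5(5)\,\mu$eV, from the measured branching fraction $4.97(12)\%$~\cite{HFLAV}, and to $\Gamma(\bar B_c\to J/\psi\,\ell'\bar\nu)=19.7(9)\,\mu$eV, from Ref.~\cite{HPQCD25}. Our results are collected in Tables~\ref{tab:obs} and \ref{tab:br}. We comment on them as follows.

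\begin{table}[t]
\caption{Predictions with total errors, and the central LFQM values of Ref.~\cite{Chang}.}\label{tab:obs}
\begin{center}\small
\begin{tabular}{lcccccc}
\hline\hline
&\multicolumn{2}{c}{$V=D^*$}&\multicolumn{2}{c}{$V=D_s^*$}&\multicolumn{2}{c}{$V=J/\psi$}\\
&This work&LFQM&This work&LFQM&This work&LFQM\\\hline
$\Gamma^*/\Gamma$&$1.03(5)$&--&$1.03(6)$&--&$1.03(11)$&--\\
$\Gamma^*$ [$\mu$eV]&$22.1(1.2)$&$29.1$&$23(3)$&$29.1$&$20.3(2.4)$&$26.7$\\
$R_V^*/R_V$&$1.07(3)$&--&$1.08(3)$&--&$1.13(6)$&--\\
$R_V^*$&$0.266(7)$&$0.269$&$0.262(10)$&$0.263$&$0.289(15)$&$0.262$\\
$R_V^{*L}$&$0.285(9)$&$0.285$&$0.280(14)$&$0.277$&$0.303(15)$&$0.278$\\
$A_\lambda^{*V}$&$0.223(13)$&$0.237$&$0.219(14)$&$0.231$&$0.22(3)$&$0.214$\\
$A_\theta^{*V}$&$0.069(5)$&$0.070$&$0.074(7)$&$0.071$&$0.077(16)$&$0.078$\\
$F_L^{*V}$&$0.302(12)$&$0.304$&$0.302(19)$&$0.306$&$0.308(23)$&$0.303$\\
\hline\hline
\end{tabular}
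\end{center}
\end{table}

\begin{table}[t]
\caption{Branching fractions in units of $10^{-8}$, for the total widths adopted in Ref.~\cite{Chang}. The errors of these widths are not included, and the entries scale as $1/\Gamma_{\rm tot}$.}\label{tab:br}
\begin{center}\small
\begin{tabular}{lccccc}
\hline\hline
&&\multicolumn{2}{c}{$\ell=\ell'$}&\multicolumn{2}{c}{$\ell=\tau$}\\
Transition&$\Gamma_{\rm tot}$ [eV]&This work&LFQM&This work&LFQM\\\hline
$B^{*-}\to D^{*0}$&$349$&$6.3(3)$&$8.42$&$1.69(9)$&$2.26$\\
$\bar B^{*0}\to D^{*+}$&$116$&$19.1(1.0)$&$25.1$&$5.1(3)$&$6.73$\\
$\bar B_s^{*0}\to D_s^{*+}$&$84$&$28(3)$&$34.6$&$7.2(9)$&$9.10$\\
$B_c^{*-}\to J/\psi$&$49$&$41(5)$&$54.4$&$12.0(1.5)$&$14.3$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\begin{enumerate}
\item[(1)] In all three channels the light-lepton width of $\bar B^*$ is close to that of $\bar B$. The $\bar B^*\to D^*$ width is predicted to $5\%$ without any input for $|V_{cb}|$ or $h_{A_1}(1)$. It is $24\%$ below the LFQM value, and about half of this difference comes from the choice $|V_{cb}|=0.0418$ in Ref.~\cite{Chang}. Our light-lepton branching fractions for $D^*$ agree with the HQS values listed there.

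\item[(2)] The values $R^*_{D^*}=0.217$ (BS) and $0.202$ (HQS) lie about seven and nine times our error below the prediction, whereas the LFQM value is confirmed. Our error is larger than that of Ref.~\cite{Chang} because it covers the method as well as its parameters. Equation~\eqref{eq:lin2} shows that $R^*_{D^*}$ is almost independent of $\hat h$, so it is fixed by form factors measured with light leptons. The double ratio $R_V^*/R_V$ depends little on the slope $\rho^2$ and can be combined with any SM value of $R_V$. For instance, $R_{D^*}=0.254(5)$~\cite{HFLAV} gives $R^*_{D^*}=0.273(9)$. For $J/\psi$, the lattice input favors a ratio about $10\%$ above that of Ref.~\cite{Chang}, although the difference is less than twice our error.

\item[(3)] The spin asymmetry is less than half of that in $\bar B\to D^*\tau\bar\nu$. By Eq.~\eqref{eq:static}, $|h_{t\pm\pm}|=|h_{0\pm\pm}|$ and $h_{t00}=h_0$, so the time-like amplitudes supply $26\%$ of the $\tau$ rate instead of $9\%$.

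Eliminating $a_\pm$ and $b_\pm$ from Eq.~\eqref{eq:main} leaves six constraints on any model. At $q^2=7~{\rm GeV}^2$, the $\bar B^*\to D^*$ form factors of Ref.~\cite{Chang} give
\begin{equation}
\frac{h_{t--}+h_{0--}}{2e^\zeta|h_{-0-}|}=0.96,\qquad \frac{h_{t00}+h_{000}}{e^\zeta|h_{-+0}|}=0.97,
\end{equation}
while we predict $K_2^-/K_1^-=0.96$ and $K_4^-/K_3^-=0.98$. That model thus respects the symmetry well, which helps to explain why its ratios agree with ours. In Ref.~\cite{AdS} the axial vector-to-vector matrix element vanishes. This contradicts Eq.~\eqref{eq:main}, which requires $|h_{\pm0\pm}|=2h_{A_1}(1)$ at zero recoil.

\item[(4)] The small longitudinal fraction noticed in Ref.~\cite{Chang} is also a consequence of spin symmetry. In the static limit and for light leptons, Eq.~\eqref{eq:U} gives $U_L/U=1/3$ at zero recoil and
\begin{equation}
\frac{U_L}{U}\bigg|_{q^2=0}=\frac{b_-^2}{b_-^2+4a_-^2}\simeq\frac15,
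\end{equation}
since $a_-\simeq b_-$. In $\bar B$ decay this fraction rises to one instead. The difference arises because a $\bar B^*$ of helicity $-1$ can produce a transverse $V$ together with a longitudinal $W$, and this amplitude is enhanced by $e^\zeta$ at large recoil.
\end{enumerate}

\section{Summary}
We have expressed all ten $\bar B^*\to V\ell\bar\nu_\ell$ helicity amplitudes through the four $\bar B\to V\ell\bar\nu_\ell$ amplitudes. The relation, Eqs.~\eqref{eq:main} and \eqref{eq:K}, is free of pure $1/m_c^n$ corrections and includes the terms of order $\alpha_s$ and $1/m_b$. With the measured $\bar B\to D^*$ distributions it determines the $\bar B^*\to D^*\ell\bar\nu_\ell$ widths to about $5\%$ and $R^*_{D^*}$ to about $3\%$. This resolves the disagreement over $R^*_{D^*}$ in favor of the light-front value, and lowers the branching fractions of Ref.~\cite{Chang} by about a quarter.

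Three limitations remain. The errors from higher orders are estimates. The $\bar B_s^*$ numbers rely on SU(3) symmetry, and the $\bar B_c^*$ numbers on one wave-function parameter in the $1/m_b$ term. Finally, the branching fractions still require the radiative widths of the $B^*$ mesons, which we have not improved and which are now their least well known ingredient.

\end{document}
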